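# Gaussian coupling of de-biased convex regularized estimators and simultaneous inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a standard Gaussian matrix, and let $u(Z),v(Z)$ be unit vectors that respond to a perturbation $E$ of $Z$ only through $Ev$ and $E^\top u$. A Wasserstein bound, valid in every seminorm, is obtained between a standard normal vector and the vector of Stein divergences of $u$ with respect to the columns of $Z$. The bound requires only first derivatives.

The bound is applied to de-biased estimators with correlated Gaussian design when $p/n$ is bounded and the initial estimator need not be consistent. The entire standardized de-biased vector is coupled with a Gaussian vector. The Euclidean error of the coupling is $O(1)$, which is optimal. Over any $m$ contrasts, the error is uniformly of order $\sqrt{\log(2m)/n}$ plus an observable term that concerns a single direction. Simultaneous confidence intervals and the limit of the Benjamini–Hochberg false discovery proportion follow, with no sparsity of the unknown coefficients. The results hold for every convex penalty if $p/n$ stays below one, for strongly convex penalties, and for estimators with sparse output such as the Lasso. The multiple testing results extend to penalized logistic regression.

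## 1. Introduction

The data $(y,X)$ follow the linear model
$$y=X\beta+\varepsilon. \tag{1.1}$$
The rows of $X\in\mathbb R^{n\times p}$ are iid $N(0,\Sigma)$ with $\Sigma$ known and invertible. The noise $\varepsilon\sim N(0,\sigma^2I_n)$ is independent of $X$, and $\sigma>0$ is unknown. For a convex penalty $g$, let
$$\hat\beta\in\arg\min_b\ \frac{|y-Xb|^2}{2n}+g(b),\qquad r=y-X\hat\beta,\qquad \widehat{\mathrm{df}}=\operatorname{div}_y(X\hat\beta).$$
The de-biased estimator and its standard error are
$$\hat\beta^{d}=\hat\beta+\frac{\Sigma^{-1}X^\top r}{n-\widehat{\mathrm{df}}},\qquad \hat\tau=\frac{|r|}{n-\widehat{\mathrm{df}}}.$$
The standardized error $\Sigma^{1/2}(\hat\beta^d-\beta)/\hat\tau$ can be written as
$$T=\frac{\Sigma^{-1/2}X^\top r+(n-\widehat{\mathrm{df}})\Sigma^{1/2}(\hat\beta-\beta)}{|r|}. \tag{1.2}$$
This paper studies the joint law of $T$, in order to make inference on all coefficients at once when $p$ is comparable to $n$.

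### 1.1. Multiplicity calls for a uniform approximation

Simultaneous intervals depend on the largest of $p$ statistics. Multiple testing procedures depend on $p$-values as small as $1/p$. Both are justified if the statistics differ from a Gaussian vector by $o(1/\sqrt{\log p})$ in every coordinate.

**Consistent initial estimators.** The original theory of the de-biased Lasso [25, 23, 13] gives such a decomposition. The remainder has sup-norm of order $\|\beta\|_0\log(p)/\sqrt n$. Simultaneous intervals [26, 9] and false discovery rate control [12] were built on it. For known $\Sigma$, the admissible sparsity was raised to $o(n/\log^2p)$ in [14]. In all these works the initial estimator is consistent, and the Gaussian term is linear in $\varepsilon$.

**The proportional regime.** If $\hat\beta$ is inconsistent, the randomness of $X$ contributes to the leading term, and no Gaussian vector is visible in (1.2). Two kinds of results are available.

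The first kind concerns one contrast, or a fixed number of them. Bellec and Zhang [4] prove asymptotic normality of $\langle w,T\rangle$ for most directions $w$ and general convex $g$. Related results for other losses and designs are in [2, 11, 18].

The second kind concerns the whole vector in Euclidean norm. Gaussian comparison inequalities [19, 7] and message passing [16] describe $T$ up to a Euclidean error that is $o(\sqrt p)$ but diverges. Such results control averages over coordinates, and allow a growing number of coordinates to be far from normal. A coupling with bounded Euclidean error is given in [21] for a fixed number of iterations of a first-order method, but not for the minimizer.

To our knowledge, it has remained open whether the sup-norm decomposition survives in the proportional regime. The same is true of the validity of simultaneous intervals and of small $p$-values based on $\hat\beta^d$. We answer these questions positively, for arbitrary $\Sigma$ and without separability of $g$.

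### 1.2. A general construction of the coupling

The starting point is the method of [4]. There, each $\langle w,T\rangle$ is recognized, up to a small term, as a Stein divergence $z^\top f(z)-\operatorname{div}f(z)$ in one Gaussian column $z$. It is controlled by the second order Stein formula [22, 3], which needs no second derivative of $f$. This produces one normal variable for each $w$, but these variables need not be jointly normal.

For the joint law, a first integration by parts gives a Stein kernel for $T$. Its deviation from the identity is a resolvent-type matrix of order one. A second integration by parts is needed, and it appears to require second derivatives of the estimator, which do not exist for the Lasso.

Two facts remove this obstacle. Mixed second derivatives cancel in an antisymmetric Stein formula, as they do in the second order Stein formula. Moreover, the estimator does not move under perturbations of the design that preserve its optimality conditions, which is the source of the rank-one gradient formula in [4]. Together they reduce the error in the kernel to a matrix of operator norm $O(n^{-1/2})$ and a single direction. The passage from a Stein kernel to a Wasserstein bound uses Gaussian interpolation, as in [15].

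### 1.3. Organization

Section 2 proves the general normal approximation. Section 3 states its consequences in the model (1.1). Section 4 treats examples, including logistic regression. Section 5 proves the results of Sections 3 and 4.

### 1.4. Notation

The Euclidean norm is $|\cdot|$, and $\|\cdot\|$ denotes an arbitrary seminorm. Its Gaussian mean is $\omega=\mathbb E\|G\|$, where $G$ is a standard normal vector. For a function of a matrix $Z$, $D_E$ is the derivative in the direction $E$, and $\partial_{ij}=D_{e_ie_j^\top}$. We write $\bar\Phi$ for the standard normal tail function.

A constant $L\ge2$ is fixed throughout. The positive constants $C,c$ depend on $L$ only. Limits are taken as $n\to\infty$ with $L$ fixed. Couplings are realized on an extension of the probability space.

## 2. Joint normal approximation in Stein's formula

Let $Z\in\mathbb R^{n\times d}$ have iid $N(0,1)$ entries.

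**Assumption 2.1.** We have $d\le Ln$. There is a Borel set $\Omega$ with $\mathbb P(Z\notin\Omega)\le Le^{-n/L}$ on which $\|Z\|_{op}\le L\sqrt n$. The maps $u:\Omega\to S^{n-1}$ and $v:\Omega\to S^{d-1}$ satisfy, for all $Z,Z'\in\Omega$ and $E=Z'-Z$,
$$|u(Z')-u(Z)|+|v(Z')-v(Z)|\le\frac L{\sqrt n}\Big(|Ev(Z)|+|E^\top u(Z)|\Big). \tag{2.1}$$

We extend $u,v$ by Kirszbraun's theorem and project onto the unit balls. They are then $2L/\sqrt n$-Lipschitz on $\mathbb R^{n\times d}$ for the Frobenius norm, with $|u|,|v|\le1$. Define
$$\hat\kappa=-\sum_{i=1}^n\langle e_i,D_{e_iv^\top}u\rangle,\qquad \kappa=(\mathbb E\hat\kappa^2)^{1/2},\qquad \hat\xi=Z^\top u+\hat\kappa v,\qquad \hat\eta=\frac{Z^\top u}{\sqrt n}.$$
By (2.7) below, on $\Omega$ the $j$-th coordinate of $\hat\xi$ is the Stein divergence of $u$ in the $j$-th column of $Z$.

**Theorem 2.2.** *Let Assumption 2.1 hold, with $\hat\kappa\ge0$ almost everywhere on $\Omega$ and $\kappa^2\ge n/L$. Let $\eta=\mathbb E\hat\eta$. For every seminorm on $\mathbb R^d$ there is a coupling of $Z$ with $G\sim N(0,I_d)$ such that*
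$$\mathbb E\|\hat\xi-G\|\le C\Big(\frac\omega{\sqrt n}+\|\eta\|\Big),\qquad \mathbb E\|\hat\eta-\eta\|\le\frac{C\omega}{\sqrt n}. \tag{2.2}$$

The rest of this section proves the theorem.

### 2.1. Gaussian tools and the structure of the derivatives

The functions in this subsection are locally Lipschitz, and they and their gradients grow at most polynomially. Let $z$ be a standard normal vector. The second order Stein formula [22, 3] and the Gaussian Poincaré inequality give, as in [4, Section 2],
$$\mathbb E(z^\top f-\operatorname{div}f)^2\le\mathbb E|f|^2+\mathbb E\|\nabla f\|_F^2,\qquad \mathbb E(z^\top f-\operatorname{div}f-z^\top\mathbb Ef)^2\le2\,\mathbb E\|\nabla f\|_F^2. \tag{2.3}$$

For scalar functions $f,h$ and two coordinates $a,b$, we also have
$$\mathbb E[z_af\,\partial_bh-z_bf\,\partial_ah]=\mathbb E[\partial_af\,\partial_bh-\partial_bf\,\partial_ah]. \tag{2.4}$$
For smooth $h$, this follows by applying Stein's formula to both terms on the left, since the terms $f\,\partial_a\partial_bh$ cancel. The general case follows by mollifying $h$.

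Any seminorm satisfies $\|x\|\le2\omega|x|$, and hence $\mathbb E\|G\|^2\le5\omega^2$ by the Poincaré inequality. For a matrix $M$, the vector $\|M\|_{op}G$ has the law of $Mz$ plus an independent centered Gaussian vector. Jensen's inequality therefore gives $\mathbb E\|Mz\|^k\le\|M\|_{op}^k\mathbb E\|G\|^k$ for $k=1,2$. Pisier's inequality [20] states that $\mathbb E\Psi(f(z)-\mathbb Ef)\le\mathbb E\Psi(\frac\pi2D_{z'}f(z))$ for convex $\Psi$ and an independent copy $z'$. Combining these facts,
$$\mathbb E\|f-\mathbb Ef\|^2\le C\omega^2\,\mathbb E\|\nabla f\|_{op}^2. \tag{2.5}$$

We return to $u$ and $v$. Almost every $Z\in\Omega$ is a density point of $\Omega$ at which both maps are differentiable. At such a point, for any $E$, there are $Z_t=Z+tE+o(t)$ in $\Omega$. Hence (2.1) gives
$$D_Eu=0\ \text{ and }\ D_Ev=0\qquad\text{whenever }Ev=0\text{ and }E^\top u=0. \tag{2.6}$$
Since $|u|$ and $|v|$ are maximal on $\Omega$, we also have $D_Eu\perp u$ and $D_Ev\perp v$ for every $E$.

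Define matrices $A,B,\tilde B$, each of operator norm at most $2L/\sqrt n$, by
$$Aw=D_{uw^\top}v,\qquad Bw=D_{uw^\top}u,\qquad \tilde Bx=D_{xv^\top}v.$$
If $w\perp v$, the linear map $x\mapsto D_{xw^\top}u$ vanishes on $u^\perp$ and takes values in $u^\perp$. Its trace is therefore zero. The same argument applies with $u$ and $v$ exchanged. Thus, almost everywhere on $\Omega$,
$$\sum_i\partial_{ij}u_i=-\hat\kappa v_j,\qquad \sum_j\partial_{ij}v_j=(\operatorname{tr}A)\,u_i. \tag{2.7}$$
Finally, $|\hat\kappa|+|\operatorname{tr}A|\le C\sqrt n$ and $\|\nabla u\|_F+\|\nabla v\|_F\le C$ almost everywhere on $\mathbb R^{n\times d}$.

Every integrand below is bounded by a fixed polynomial in $n$ and $\|Z\|_{op}$, times bounds on derivatives of a test function when one is present. By the Cauchy–Schwarz inequality, its contribution from $\Omega^c$ is exponentially small.

### 2.2. Concentration of the divergence

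The next lemma is an $L_2$ form of a chi-square estimate introduced by Bellec [1]. We include its proof.

**Lemma 2.3.** *Let Assumption 2.1 hold and set $Q=|Zv|^2-(u^\top Zv)^2$. Then*
$$\mathbb E(\hat\kappa^2+Q-n)^2\le Cn,\qquad \operatorname{Var}(Q)\le Cn.$$
*Under the hypotheses of Theorem 2.2, $\mathbb E(\hat\kappa-\kappa)^2\le C$.*

*Proof.* Let $z_i$ be the $i$-th row of $Z$, and let $\mathbb E_i$ integrate over $z_i$ only. Set
$$\bar v_i=\mathbb E_iv,\qquad \zeta_i=z_i^\top v-\sum_j\partial_{ij}v_j,\qquad \bar\zeta_i=z_i^\top\bar v_i.$$
Applying (2.3) to each row gives $\mathbb E|\zeta-\bar\zeta|^2\le2\mathbb E\|\nabla v\|_F^2\le C$.

Write $|\bar\zeta|^2-n=\sum_i\psi_i-S$, where $\psi_i=\bar\zeta_i^2-|\bar v_i|^2$ and $S=\sum_i(1-|\bar v_i|^2)\in[0,n]$. The Poincaré inequality gives
$$\mathbb ES\le n\mathbb P(\Omega^c)+\mathbb E\|\nabla v\|_F^2\le C,$$
so $\mathbb ES^2\le Cn$.

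Since $\mathbb E_i\psi_i=0$, for $i\ne k$ we have $\mathbb E[\psi_i\psi_k]=\mathbb E[(\psi_i-\mathbb E_k\psi_i)(\psi_k-\mathbb E_i\psi_k)]$. The gradient of $\psi_i$ in the rows other than $z_i$ has norm at most $C(|\bar\zeta_i||z_i|+1)/\sqrt n$. This bound has second moment at most $C$. Hence, by the Poincaré inequality in each row,
$$\mathbb E\Big(\sum_i\psi_i\Big)^2\le2n+\sum_i\sum_{k\ne i}\mathbb E(\psi_i-\mathbb E_k\psi_i)^2\le Cn.$$
It follows that $\mathbb E(|\bar\zeta|-\sqrt n)^2\le C$, and then that $\mathbb E(|\zeta|-\sqrt n)^2\le C$.

On $\Omega$, (2.7) gives $\zeta=Zv-(\operatorname{tr}A)u$. So $|\zeta|\le C\sqrt n$ and
$$|\zeta|^2=Q+(u^\top Zv-\operatorname{tr}A)^2.$$
Let $\delta=\sum_{ij}\{Z_{ij}u_iv_j-\partial_{ij}(u_iv_j)\}$. The first inequality of (2.3) gives $\mathbb E\delta^2\le C$. On $\Omega$, (2.7) gives $u^\top Zv-\operatorname{tr}A=\delta-\hat\kappa$. Therefore, on $\Omega$,
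$$|\hat\kappa^2+Q-n|\le C\sqrt n\,\big(\big||\zeta|-\sqrt n\big|+|\delta|\big),$$
which proves the first claim.

The second claim follows from the Poincaré inequality and $|\nabla Q|\le C\|Z\|_{op}(1+\|Z\|_{op}/\sqrt n)$. The two claims give $\operatorname{Var}(\hat\kappa^2)\le Cn$. The last assertion follows because $|\hat\kappa-\kappa|\le|\hat\kappa^2-\kappa^2|/\kappa$ whenever $\hat\kappa\ge0$. ∎

### 2.3. A Stein identity for the whole vector

Let $\xi=Z^\top u+\kappa v$. Let $\phi\in C^3(\mathbb R^d)$ have all partial derivatives of orders one to three bounded by $K_\phi$. We write $\simeq$ for equality up to an error of at most $CK_\phi e^{-cn}$.

**Lemma 2.4.** *Under Assumption 2.1, with $N=\nabla^2\phi(\xi)$,*
$$\mathbb E\big[\langle\xi,\nabla\phi(\xi)\rangle-\operatorname{tr}N\big]\simeq\mathbb E\Big[(\kappa-\hat\kappa)\big\{\langle v,\nabla\phi(\xi)\rangle+\operatorname{tr}(NA)\big\}-\operatorname{tr}(N\tilde BB)+\langle B^\top Zv,Nv\rangle\Big].$$

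*Proof.* On $\Omega$ we have $D_{uw^\top}\xi=w+Z^\top Bw+\kappa Aw$. Stein's formula applied to $\sum_{ij}Z_{ij}u_i\,\partial_j\phi(\xi)$, together with (2.7), gives
$$\mathbb E\big[\langle\xi,\nabla\phi(\xi)\rangle-\operatorname{tr}N\big]\simeq\mathbb E\big[(\kappa-\hat\kappa)\langle v,\nabla\phi(\xi)\rangle+\operatorname{tr}(NZ^\top B)+\kappa\operatorname{tr}(NA)\big]. \tag{2.8}$$
Let $P=I_d-vv^\top$ and $M=NP$. Since $\operatorname{tr}(NZ^\top B)=\operatorname{tr}(MZ^\top B)+\langle B^\top Zv,Nv\rangle$, it suffices to prove
$$\mathbb E\operatorname{tr}(MZ^\top B)\simeq-\mathbb E\big[\hat\kappa\operatorname{tr}(NA)+\operatorname{tr}(N\tilde BB)\big]. \tag{2.9}$$

Apply (2.4) with coordinates $a=(i,k)$ and $b=(l,j)$, and with functions $f=u_lM_{jk}$ and $h=u_i$. Sum over $i,j,k,l$. We evaluate the four resulting sums on $\Omega$, where $Mv=0$.

*The two sums on the left.* The first is
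$$\sum Z_{ik}u_lM_{jk}\,\partial_{lj}u_i=\operatorname{tr}(MZ^\top B).$$
By (2.7), the second is
$$-\sum Z_{lj}u_lM_{jk}\,\partial_{ik}u_i=\hat\kappa\,u^\top ZMv=0.$$

*The first sum on the right.* It equals
$$\sum M_{jk}\,\partial_{ik}u_l\,\partial_{lj}u_i+\sum_{j,k}e_j^\top\big(D_{(Be_j)e_k^\top}M\big)e_k. \tag{2.10}$$
For fixed $l,j$, the first part of (2.10) is the derivative of $u_l$ in the direction $(\partial_{lj}u)(PNe_j)^\top$. Since $\partial_{lj}u\perp u$ and $PNe_j\perp v$, it vanishes by (2.6).

For the second part, fix $x=Be_j$, which is orthogonal to $u$. By (2.6), $\xi$ and hence $N$ have zero derivative in every direction $x(Pe_k)^\top$. By the symmetry of $P$,
$$\sum_k(D_{xe_k^\top}N)Pe_k=\sum_k(D_{x(Pe_k)^\top}N)e_k=0.$$
By (2.7),
$$\sum_k(D_{xe_k^\top}P)e_k=-D_{xv^\top}v-(\operatorname{tr}A)\langle u,x\rangle v=-\tilde Bx.$$
Thus (2.10) equals $-\operatorname{tr}(N\tilde BB)$.

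*The second sum on the right.* By (2.7) and $Mv=0$, it equals
$$\hat\kappa\sum_{j,k,l}v_k\,\partial_{lj}(u_lM_{jk})=\hat\kappa\sum_je_j^\top(D_{ue_j^\top}M)v=-\hat\kappa\operatorname{tr}(NA).$$
The last step uses $Pv=0$ and $(D_EP)v=-D_Ev$. This proves (2.9). ∎

### 2.4. Proof of Theorem 2.2

The second bound in (2.2) follows from (2.5), because $\|\nabla(Z^\top u)\|_{op}\le1+2L\|Z\|_{op}/\sqrt n$.

Next we bound $v$. By Stein's formula and (2.7),
$$\kappa\,\mathbb Ev=-\sqrt n\,\eta-\mathbb E[(\hat\kappa-\kappa)v]$$
up to a vector of Euclidean norm at most $Ce^{-cn}$. Lemma 2.3 and $\|x\|\le2\omega|x|$ give $\|\mathbb Ev\|\le C(\|\eta\|+\omega/\sqrt n)$. Applying (2.5) to $v$, we obtain
$$(\mathbb E\|v\|^2)^{1/2}\le C\rho,\qquad\text{where }\rho=\omega/\sqrt n+\|\eta\|. \tag{2.11}$$
In particular, $\mathbb E\|\hat\xi-\xi\|=\mathbb E[|\hat\kappa-\kappa|\,\|v\|]\le C\rho$.

By Kantorovich duality [24, Theorem 5.10], it remains to show that $|\mathbb EF(\xi)-\mathbb EF(G)|\le C\rho$ for every $F$ with $|F(x)-F(x')|\le\|x-x'\|$. For $0\le t<1$ let
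$$\phi_t(x)=\mathbb EF(tx+\sqrt{1-t^2}\,G).$$
Then $\phi_0=\mathbb EF(G)$ and $t\,\partial_t\phi_t=\langle x,\nabla\phi_t\rangle-\operatorname{tr}\nabla^2\phi_t$. Moreover,
$$\nabla\phi_t=t\,\mathbb E\nabla F,\qquad \nabla^2\phi_t=\frac{t^2}{\sqrt{1-t^2}}\,\mathbb E[(\nabla F)\,G^\top],$$
where $\nabla F$ is evaluated at $tx+\sqrt{1-t^2}\,G$. Since $|\langle w,\nabla F\rangle|\le\|w\|$, for all vectors $w,w'$ and matrices $M$,
$$|\langle w,\nabla\phi_t\rangle|\le t\|w\|,\qquad |\operatorname{tr}(\nabla^2\phi_t\,M)|\le\frac{t^2\omega\|M\|_{op}}{\sqrt{1-t^2}},\qquad |\langle w',\nabla^2\phi_t\,w\rangle|\le\frac{t^2|w'|\,\|w\|}{\sqrt{1-t^2}}.$$

For $t\le t_0=1-1/n$, we may take $K_{\phi_t}\le Ctn\omega$. We have $\|A\|_{op}\le C/\sqrt n$, $\|\tilde BB\|_{op}\le C/n$ and $\mathbb E|B^\top Zv|^2\le C$. Lemmas 2.3 and 2.4, (2.11) and the Cauchy–Schwarz inequality then give
$$\Big|\frac d{dt}\mathbb E\phi_t(\xi)\Big|\le\frac{C\rho}{\sqrt{1-t^2}},\qquad 0<t\le t_0.$$
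The right-hand side is integrable on $(0,1)$. Finally,
$$|\mathbb EF(\xi)-\mathbb E\phi_{t_0}(\xi)|\le\frac{\mathbb E\|\xi\|}{n}+\omega\sqrt{2/n}\le\frac{C\omega}{\sqrt n}.$$
This completes the proof. ∎

## 3. Simultaneous inference with general convex regularizers

### 3.1. Assumption

**Assumption 3.1.** The model is (1.1) with $p\le Ln$, and $g:\mathbb R^p\to\mathbb R\cup\{+\infty\}$ is proper, closed and convex. One of the following holds:

(i) $p\le(1-1/L)n$;

(ii) $b\mapsto g(b)-|\Sigma^{1/2}b|^2/(2L)$ is convex;

(iii) $g$ is coercive and $\mathbb P\big(\|\hat\beta\|_0>(1-1/L)n/2\big)\le Le^{-n/L}$.

Cases (i) and (ii) correspond to the main setting of [4], and place no condition on $\beta$ or on the spectrum of $\Sigma$. Case (iii) is verified for the Lasso in Section 4.2. The Jacobian $H$ of $y\mapsto X\hat\beta$ exists almost everywhere and is symmetric with eigenvalues in $[0,1]$, as shown in [4]. We have $\widehat{\mathrm{df}}=\operatorname{tr}H$.

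### 3.2. Gaussian coupling of the de-biased vector

Define the observable vector
$$\hat\eta=\frac{\Sigma^{-1/2}X^\top r}{\sqrt n\,|r|}.$$

**Theorem 3.2.** *Under Assumption 3.1, there are an event $\Omega$ with $\mathbb P(\Omega^c)\le Ce^{-cn}$ and a deterministic $\eta\in\mathbb R^p$ with $|\eta|\le C$ such that the following holds. For every seminorm on $\mathbb R^p$ there is a coupling of the data with $G\sim N(0,I_p)$ for which*
$$\mathbb E[I_\Omega\|T-G\|]\le C\Big(\frac\omega{\sqrt n}+\|\eta\|\Big),\qquad \mathbb E[I_\Omega\|\hat\eta-\eta\|]\le\frac{C\omega}{\sqrt n}. \tag{3.1}$$
*Moreover, $\sqrt n\,\hat\tau=\{1+O_P(n^{-1/2})\}\big(\sigma^2+|\Sigma^{1/2}(\hat\beta-\beta)|^2\big)^{1/2}$.*

In the Euclidean norm, the right-hand side of the first bound is at most $C$, whereas $|G|\approx\sqrt p$. For seminorms that vanish at $\eta$, the relative error is $O(n^{-1/2})$. The exceptional direction $\eta$ accounts for the variance spike discovered in [4].

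Let $a_1,\dots,a_m\in\mathbb R^p$ be deterministic contrasts with $|\Sigma^{-1/2}a_j|=1$. Define
$$T_j=\frac{\langle a_j,\hat\beta^d-\beta\rangle}{\hat\tau},\qquad \hat\eta_j=\langle\Sigma^{-1/2}a_j,\hat\eta\rangle,\qquad \hat\pi_j=|\hat\eta_j|+\sqrt{\frac{\log(2m)}n}.$$
Let $R$ be the correlation matrix with entries $a_j^\top\Sigma^{-1}a_k$.

**Corollary 3.3.** *Under Assumption 3.1, for any $m=m_n$, there is a coupling with $(G_1,\dots,G_m)\sim N(0,R)$ such that*
$$\max_{j\le m}\frac{|T_j-G_j|}{\hat\pi_j}=O_P(1). \tag{3.2}$$

On $\Omega$ we have $\sum_j\hat\eta_j^2\le C\|R\|_{op}$. So at most $C\|R\|_{op}/\epsilon^2$ contrasts have $|\hat\eta_j|>\epsilon$, and they are identified from the data.

### 3.3. Confidence intervals

Fix $\alpha\in(0,1)$. Let $q_\alpha$ be the $(1-\alpha)$-quantile of $\max_j|G_j|$, which is computable from $\Sigma$. For $\ell\ge0$, consider the intervals
$$CI_j(\ell)=\big[\langle a_j,\hat\beta^d\rangle\pm\hat\tau(q_\alpha+\ell\hat\pi_j)\big].$$

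**Theorem 3.4.** *Let Assumption 3.1 hold.*

*(a) If $\ell_n\to\infty$, however slowly, then*
$$\liminf\mathbb P\big(\langle a_j,\beta\rangle\in CI_j(\ell_n)\text{ for all }j\le m\big)\ge1-\alpha.$$

*(b) If $\log m=o(\sqrt n)$ and $\sqrt{\log(2m)}\max_j|\hat\eta_j|\to0$ in probability, then*
$$\mathbb P\big(\langle a_j,\beta\rangle\in CI_j(0)\text{ for all }j\le m\big)\to1-\alpha.$$

Part (a) covers all contrasts, including those with a variance spike. Part (b) gives exact coverage with no widening, under an observable condition.

### 3.4. False discovery proportion

Take $m=p$ and $a_j=e_j/\{(\Sigma^{-1})_{jj}\}^{1/2}$. Then $\|R\|_{op}$ is at most the condition number of $\Sigma$. Let $S_j=\langle a_j,\hat\beta^d\rangle/\hat\tau$, $\mathcal H_0=\{j:\beta_j=0\}$ and $p_0=|\mathcal H_0|$.

Let $\mathcal R$ be the rejection set of the Benjamini–Hochberg procedure [5] at level $\alpha$, applied to the unmodified $p$-values $2\bar\Phi(|S_j|)$. Set $\mathrm{FDP}=|\mathcal R\cap\mathcal H_0|/(|\mathcal R|\vee1)$.

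**Theorem 3.5.** *Let Assumption 3.1 hold and $\|R\|_{op}\le L$. If $k_n/\log(2p)\to\infty$, then*
$$\big|\mathrm{FDP}-\alpha p_0/p\big|\;I\{|\mathcal R|\ge k_n\}\to0\quad\text{in probability}.$$

In particular, the false discovery rate is $\alpha p_0/p+o(1)$ whenever $\mathbb P(|\mathcal R|\ge k_n)\to1$. Under unrestricted correlation, the procedure can fail even for exactly Gaussian statistics [10].

**Comparison with existing works.** For a single contrast, (3.2) recovers the asymptotic normality in [4]. The new content is that one Gaussian vector serves all contrasts. Unlike [26, 9, 12, 14], our results allow the estimation error to be of constant order. In exchange, we require a Gaussian design with known $\Sigma$, as in [4, 7]. The averaged descriptions in [19, 7] reach multiple testing only when a positive fraction of the hypotheses is rejected, whereas Theorem 3.5 needs just over $\log p$ rejections. Knockoffs [6] control the false discovery rate in finite samples for a known design distribution, but do not provide the intervals of Theorem 3.4. Our results do not cover penalties without strong convexity when $p\ge n$ and (iii) fails.

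## 4. Examples

### 4.1. Sharpness of the bound

Take $g=0$ and $p/n\to\gamma\in(0,1)$, so that $\hat\eta=0$. Classical normal theory gives
$$|T|^2\overset d=\frac{(n-p)^2\chi^2_p}{\chi^2_{n-p+1}\,\chi^2_{n-p}},$$
with independent chi-square variables. Thus $|T|-\sqrt p$ converges in law to $N(0,\frac12+\frac\gamma{1-\gamma})$, while $|G|-\sqrt p$ converges in law to $N(0,\frac12)$. The Euclidean bound $O(1)$ in (3.1) therefore cannot be improved to $o(1)$.

The term $\|\eta\|$ cannot be removed either. Following [4], let $g$ be the convex indicator of $\{0\}$, with $\Sigma=I_p$ and $\beta=\sigma e_1$. Then $\langle e_1,T\rangle=(e_1^\top X^\top y-n\sigma)/|y|$ converges in law to $N(0,3/2)$.

### 4.2. Lasso

Let $g(b)=\lambda\|b\|_1$. Case (i) of Assumption 3.1 allows every $\lambda$. For larger $p$, the optimality conditions and $|r|\le|y|$ give
$$n^2\lambda^2\|\hat\beta\|_0\le|X^\top r|^2\le\|X\|_{op}^2|y|^2.$$
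Hence (iii) holds, after enlarging $L$, as soon as $\lambda^2\ge C\|\Sigma\|_{op}(\sigma^2+\beta^\top\Sigma\beta)/n$. This is the scale of $\lambda$ in the proportional regime, and $\beta$ need not be sparse.

Since $\|X^\top r\|_\infty\le n\lambda$, and $|r|\ge c\sigma\sqrt n$ on $\Omega$ by (5.1) below,
$$|\hat\eta_j|\le C(\lambda/\sigma)\|\Sigma^{-1}a_j\|_1\quad\text{on }\Omega.$$
Suppose that $\lambda=O(\sigma/\sqrt n)$ and $\max_j\|\Sigma^{-1}a_j\|_1=o(\sqrt{n/\log(2p)})$. Then the unwidened intervals for all $p$ coefficients have asymptotically exact joint coverage.

### 4.3. Penalized logistic regression

Now let $(x_i,y_i)$ be iid, with $x_i\sim N(0,\Sigma)$ and $y_i\in\{-1,1\}$. The conditional law of $y_i$ depends on $x_i$ only through $x_i^\top\beta$, and the link is unspecified. Let
$$\hat\beta=\arg\min_b\ \frac1n\sum_i\log(1+e^{-y_ix_i^\top b})+g(b),\qquad r_i=\frac{y_i}{1+e^{y_ix_i^\top\hat\beta}}.$$
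Let $\Lambda$ be the diagonal matrix with entries $|r_i|(1-|r_i|)$, and let $P_r$ be the orthogonal projection onto $r^\perp$.

Define $\hat k$ as the trace of the linear map $x\mapsto-P_rD_{x\hat\beta^\top}r/|\hat\beta|^2$. Here the derivative is taken in $X$ at fixed $y$, so $\hat k$ is observable. For twice continuously differentiable $g$,
$$\hat k=\operatorname{tr}\big[P_r\{\Lambda-\Lambda X(X^\top\Lambda X+n\nabla^2g(\hat\beta))^{-1}X^\top\Lambda\}\big].$$
With $a_j$ as in Section 3.4, set
$$S_j=\frac{\langle a_j,\Sigma^{-1}X^\top r+\hat k\hat\beta\rangle}{|r|}.$$
Up to the projection $P_r$, these are the statistics studied one at a time in [2]. Define $\hat\pi_j$ and $q_\alpha$ as before, with $m=p$.

**Theorem 4.1.** *Let $p\le Ln$, and let $g$ be closed, minimized at $0$, and satisfy Assumption 3.1(ii). Suppose that*
$$\mathbb P\Big(\min_{t\in\mathbb R}|\Sigma^{1/2}(\hat\beta-t\beta)|<1/L\Big)\le Le^{-n/L}. \tag{4.1}$$
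*Then there is a coupling with $(G_j)_{j\in\mathcal H_0}\sim N(0,R_{\mathcal H_0,\mathcal H_0})$ such that*
$$\max_{j\in\mathcal H_0}|S_j-G_j|/\hat\pi_j=O_P(1).$$
*Consequently, if $\ell_n\to\infty$, rejecting when $|S_j|>q_\alpha+\ell_n\hat\pi_j$ has familywise error at most $\alpha+o(1)$. If $\|R\|_{op}\le L$, the conclusion of Theorem 3.5 holds.*

*For the Elastic-Net $g(b)=\lambda\|b\|_1+\mu|b|^2/2$, the hypotheses hold with a larger $L$ if $\lambda\le c/\sqrt n$ and if $p/n$, $\mu$ and the eigenvalues of $\Sigma$ all lie in $[1/L,L]$.*

## 5. Proofs of the results in Sections 3 and 4

We may assume $n\ge C$, since for smaller $n$ the event in Theorem 3.2 can be taken empty. Theorem 2.2 is applied with $L$ replaced by a larger constant depending only on $L$.

### 5.1. Proof of Theorem 3.2

Let $d=p+1$, and set
$$Z=[X\Sigma^{-1/2},\ -\varepsilon/\sigma],\qquad b=(\Sigma^{1/2}(\hat\beta-\beta),\ \sigma).$$
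Then $Z$ is standard Gaussian and $r=-Zb$. Primes denote the same quantities at another matrix $Z'$, and $\Delta=b-b'$.

**Step 1: the event $\Omega$.** We construct $\Omega$ such that $\|Z\|_{op}\le K\sqrt n$ on $\Omega$, with $K=2+\sqrt{L+1}$, and such that for all $Z,Z'\in\Omega$,
$$|r|\ge c\sqrt n\,|b|,\qquad \langle Z^\top r-Z'^\top r',\Delta\rangle+|Z'\Delta|^2\ge cn|\Delta|^2. \tag{5.1}$$
The bound on $\|Z\|_{op}$ fails with probability at most $e^{-n/2}$.

The first $p$ coordinates of $Z^\top r$ form a vector in $n\Sigma^{-1/2}\partial g(\hat\beta)$, and the last coordinate of $\Delta$ is zero. So the inner product in (5.1) is nonnegative. In case (ii) it is at least $n|\Delta|^2/L$.

*Cases (i) and (iii).* In case (iii), include the sparsity bound in $\Omega$. In both cases, $b$ and $\Delta$ lie in a union of at most $2^p$ deterministic subspaces, each of dimension at most $(1-1/L)n+2$. Take $\epsilon$-nets of their unit spheres. A fixed unit vector $x$ satisfies $\mathbb P(|Zx|\le2K\epsilon\sqrt n)\le(4K\epsilon)^n$. For a small enough constant $\epsilon$,
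$$2^p(3/\epsilon)^{(1-1/L)n+2}(4K\epsilon)^n\le e^{-n}.$$
Outside an event of this probability, and when $\|Z\|_{op}\le K\sqrt n$, we get $|Zx|\ge K\epsilon\sqrt n\,|x|$ on all the subspaces. This proves (5.1).

*Case (ii).* Let $\beta_0$ minimize $g$, and let $b_0=(\Sigma^{1/2}(\beta_0-\beta),\sigma)$. Include in $\Omega$ the event $|Zb_0|\ge\sqrt n|b_0|/2$, whose complement has probability at most $e^{-cn}$. Strong convexity gives $n|b-b_0|^2/L\le\langle Z^\top r,b-b_0\rangle$, so $|b-b_0|\le C|r|/\sqrt n$. Then
$$\sqrt n|b_0|/2\le|r|+K\sqrt n|b-b_0|\le C|r|.$$
Hence $|b|\le C|r|/\sqrt n$, and (5.1) follows.

**Step 2: stability.** Set $u=r/|r|$ and $v=b/|b|$ on $\Omega$. With $E=Z'-Z$, we have $r-r'=Eb-Z'\Delta$. Therefore
$$\langle Z^\top r-Z'^\top r',\Delta\rangle+|Z'\Delta|^2=\langle Eb,Z'\Delta\rangle-\langle E^\top r,\Delta\rangle.$$
By (5.1) and $|r|\le K\sqrt n|b|$,
$$\sqrt n|\Delta|+|r-r'|\le C|b|\big(|Ev|+|E^\top u|\big).$$
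Since $|v-v'|\le2|\Delta|/|b|$ and $|u-u'|\le2|r-r'|/|r|$, condition (2.1) follows from (5.1).

**Step 3: identification of $\hat\kappa$.** At fixed $X$, the residual $r$ is a Lipschitz function of $\varepsilon$ with Jacobian $I_n-H$. Locally Lipschitz functions that agree on a set have the same derivatives almost everywhere on it. So (2.7), applied to the last column of $Z$, gives almost everywhere on $\Omega$
$$\hat\kappa=\frac{|b|}{|r|}\big(n-\widehat{\mathrm{df}}-\theta\big)\ge0,\qquad \theta=u^\top(I_n-H)u\in[0,1]. \tag{5.2}$$
On $\Omega$, the vector $Zv$ is parallel to $u$, so $Q=0$. Lemma 2.3 then gives $\kappa^2=n+O(\sqrt n)$.

Theorem 2.2 now applies. We use it with the given seminorm, extended to $\mathbb R^{p+1}$ by ignoring the last coordinate. Let $\eta$ consist of the first $p$ coordinates of $\mathbb E[Z^\top u]/\sqrt n$.

By (1.2) and (5.2), $T$ consists of the first $p$ coordinates of $\hat\xi+\theta|b|v/|r|$. On $\Omega$, the extra term has seminorm at most $C\omega/\sqrt n$. This proves (3.1). Finally, (5.2) and Lemma 2.3 give
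$$|b|/\hat\tau=\hat\kappa+O_P(n^{-1/2})=\sqrt n+O_P(1).$$
In particular, $\widehat{\mathrm{df}}<n$ with probability tending to one. ∎

### 5.2. Proofs of Corollary 3.3 and Theorem 3.4

Let $w_j=\Sigma^{-1/2}a_j$, $\epsilon_n=\sqrt{\log(2m)/n}$ and $\pi_j=|\langle w_j,\eta\rangle|+\epsilon_n$. Consider the seminorm
$$\|x\|=\max_j|\langle w_j,x\rangle|/\pi_j.$$
It satisfies $\|\eta\|\le1$ and $\omega\le\sqrt{2\log(2m)}/\epsilon_n=\sqrt{2n}$. With $G_j=\langle w_j,G\rangle$, the first bound in (3.1) gives $\max_j|T_j-G_j|/\pi_j=O_P(1)$.

The second bound in (3.1), for the unweighted maximum, gives $\max_j|\hat\eta_j-\langle w_j,\eta\rangle|=O_P(\epsilon_n)$. Hence $\max_j\pi_j/\hat\pi_j=O_P(1)$, which proves (3.2).

By (3.2), with probability tending to one, $|T_j|\le|G_j|+\ell_n\hat\pi_j$ for all $j$. This proves Theorem 3.4(a).

Under the conditions of (b), $\max_j|T_j|-\max_j|G_j|=o_P(1/\sqrt{\log(2m)})$. The anti-concentration inequality of [8] states that
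$$\sup_t\mathbb P\big(\big|\max_j|G_j|-t\big|\le\epsilon\big)\le4\epsilon\big(\mathbb E\max_j|G_j|+1\big).$$
Since $\mathbb E\max_j|G_j|\le\sqrt{2\log(2m)}$, part (b) follows. ∎

### 5.3. Proof of Theorem 3.5

We follow the empirical process approach to the false discovery proportion used in [17, 12]. Let
$$V(t)=\#\{j\in\mathcal H_0:2\bar\Phi(|G_j|)\le t\}.$$
By Schur's inequality, every Hadamard power of $R$ has operator norm at most $\|R\|_{op}$. Expanding the indicators in Hermite polynomials therefore gives $\operatorname{Var}V(t)\le Lpt$.

Apply Chebyshev's inequality on a geometric grid of ratio $1+\epsilon$ that starts at $\alpha k_n/(2p)$. For each fixed $\epsilon$, the probabilities of $|V(t)-p_0t|>\epsilon pt$ on the grid sum to $O(1/k_n)$. By the monotonicity of $V$,
$$\sup_{\alpha k_n/(2p)\le t\le1}\frac{|V(t)-p_0t|}{pt}\to0\quad\text{in probability}. \tag{5.3}$$

Let $\delta_n=(\log(2p)/k_n)^{1/4}$, which tends to zero, and let $\mathcal B=\{j:|\hat\eta_j|>\delta_n/\sqrt{\log(2p)}\}$. Since $\sum_j\hat\eta_j^2\le C$ on $\Omega$, we have $|\mathcal B|=o_P(k_n)$. For $j\in\mathcal H_0$ we have $S_j=T_j$. So (3.2) gives
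$$\max_{j\in\mathcal H_0\setminus\mathcal B}|S_j-G_j|=o_P\big(1/\sqrt{\log(2p)}\big).$$

The procedure rejects exactly the $p$-values that are at most $\hat t=\alpha|\mathcal R|/p$. On $\{|\mathcal R|\ge k_n\}$, the corresponding threshold for $|S_j|$ is positive and is $O(\sqrt{\log(2p)})$. Also $|(\log\bar\Phi)'(z)|\le1+|z|$. Hence, for some $\epsilon_n'=o_P(1)$,
$$V((1-\epsilon_n')\hat t)-|\mathcal B|\le|\mathcal R\cap\mathcal H_0|\le V((1+\epsilon_n')\hat t)+|\mathcal B|.$$
Dividing by $|\mathcal R|=p\hat t/\alpha$ and using (5.3) completes the proof. ∎

### 5.4. Proof of Theorem 4.1

Let $\tilde X=X\Sigma^{-1/2}$, and let the columns of $O$ be an orthonormal basis of $(\Sigma^{1/2}\beta)^\perp$. Then $Z=\tilde XO$ is standard Gaussian and independent of $(y,X\beta)$. We condition on $(y,X\beta)$ and set
$$b=O^\top\Sigma^{1/2}\hat\beta,\qquad u=r/|r|,\qquad v=b/|b|.$$
Let $\Omega=\{\|\tilde X\|_{op}\le K\sqrt n,\ |b|\ge1/L\}$. By (4.1) and Markov's inequality, the conditional probability of $\Omega^c$ is exponentially small, except on a set of values of $(y,X\beta)$ of exponentially small probability.

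Suppose that $\|\tilde X\|_{op}\le K\sqrt n$. Strong convexity and $|r|\le\sqrt n$ give $|\Sigma^{1/2}\hat\beta|\le C$. So at least half of the $|x_i^\top\hat\beta|$ are at most $C$. Consequently $|r|\ge c\sqrt n$ and $\operatorname{tr}\Lambda\ge cn$.

**Stability.** Let $E=Z'-Z$ and $\Delta=\Sigma^{1/2}(\hat\beta-\hat\beta')$. The optimality conditions give
$$n|\Delta|^2/L\le\langle r-r',\tilde X'\Delta\rangle-\langle E^\top r,O^\top\Delta\rangle.$$
Here $\tilde X'\Delta=X\hat\beta-X'\hat\beta'+Eb$. The logistic loss has second derivative in $[0,\frac14]$, so $\langle r-r',X\hat\beta-X'\hat\beta'\rangle\le-4|r-r'|^2$. Therefore
$$n|\Delta|^2/L+4|r-r'|^2\le|r-r'||Eb|+|E^\top r||\Delta|,$$
which gives (2.1) on $\Omega$.

The same inequality holds for arbitrary perturbations of $\tilde X$ at fixed $y$, with $O$ replaced by $I_p$. So $(\hat\beta,r)$ is locally Lipschitz in $X$, and it is unchanged by perturbations $E$ of $X$ with $E\hat\beta=0$ and $E^\top r=0$. For $x\perp r$, the derivative $D_{xw^\top}r$ thus depends on $w$ only through $\langle w,\hat\beta\rangle$. It follows that $\hat\kappa=|b|\hat k/|r|$ almost everywhere on $\Omega$.

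**Lower bound on $\hat k$.** For $x\perp r$, let dots denote derivatives in the direction $x\hat\beta^\top/|\hat\beta|^2$. Then $\dot r=-\Lambda(x+X\dot\beta)$, and the derivative of $X^\top r$ is $X^\top\dot r$. Strong convexity gives
$$\langle\dot r,X\dot\beta\rangle\ge n|\Sigma^{1/2}\dot\beta|^2/L\ge c|X\dot\beta|^2.$$
Hence
$$-\langle\dot r,x\rangle\ge|\Lambda^{1/2}(x+X\dot\beta)|^2+c|X\dot\beta|^2\ge c\,x^\top\Lambda x.$$
Summing over an orthonormal basis of $r^\perp$ gives $\hat k\ge cn$. So $\hat\kappa\ge c\sqrt n$ on $\Omega$, and Theorem 2.2 applies.

For $j\in\mathcal H_0$, the vector $w_j=\Sigma^{-1/2}a_j$ is orthogonal to $\Sigma^{1/2}\beta$, and $S_j=\langle O^\top w_j,\hat\xi\rangle$. The argument of Section 5.2 gives the asserted coupling. The vector $G$ is standard normal conditionally, and hence unconditionally. The bound on the familywise error follows as in Theorem 3.4(a). The proof in Section 5.3 uses only the null statistics and the bound on $\sum_j\hat\eta_j^2$, so it applies unchanged.

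**The Elastic-Net.** Let $e$ be the unit vector along $\Sigma^{1/2}\beta$, or $e=0$ if $\beta=0$. Work on $\{\|\tilde X\|_{op}\le K\sqrt n\}$, and write $\Sigma^{1/2}\hat\beta=te+Ob$ with $|t|\le C$. Let $\Pi$ be the orthogonal projection onto $\{e,\Sigma^{-1}e\}^\perp$. The optimality conditions give
$$|\Pi\tilde X^\top r|/n\le C(|b|+\lambda\sqrt p).$$

For $|s|\le C$, let $r^s$ be the residual vector at the linear predictor $s\tilde Xe$. It depends only on $(y,X\beta)$, and it satisfies $|r^s|\ge c\sqrt n$ and $|r-r^s|\le C\sqrt n(|b|+|t-s|)$. Given $(y,X\beta)$, the variable $|\Pi\tilde X^\top r^s|^2/|r^s|^2$ is chi-square with at least $p-2$ degrees of freedom.

Thus $|\Pi\tilde X^\top r^s|\ge cn$ for all $s$ in a grid of constant mesh $\epsilon$, outside an event of exponentially small probability. Taking the grid point nearest to $t$ gives
$$c\le C(|b|+\lambda\sqrt p+\epsilon).$$
For small enough $\epsilon$ and $\lambda\sqrt n$, this proves (4.1). ∎

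## References

[1] P. C. Bellec. Out-of-sample error estimation for M-estimators with convex penalty. *Inf. Inference* 12, 2023.

[2] P. C. Bellec. Observable adjustments in single-index models for regularized M-estimators with bounded $p/n$. *Ann. Statist.* 53, 2025.

[3] P. C. Bellec and C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49, 2021.

[4] P. C. Bellec and C.-H. Zhang. De-biasing convex regularized estimators and interval estimation in linear models. arXiv:1912.11943; *Ann. Statist.* 51, 2023.

[5] Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. R. Stat. Soc. B* 57, 1995.

[6] E. Candès, Y. Fan, L. Janson and J. Lv. Panning for gold: model-X knockoffs for high dimensional controlled variable selection. *J. R. Stat. Soc. B* 80, 2018.

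[7] M. Celentano, A. Montanari and Y. Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. *Ann. Statist.* 51, 2023.

[8] V. Chernozhukov, D. Chetverikov and K. Kato. Anti-concentration and honest, adaptive confidence bands. *Ann. Statist.* 42, 2014.

[9] R. Dezeure, P. Bühlmann and C.-H. Zhang. High-dimensional simultaneous inference with the bootstrap. *TEST* 26, 2017.

[10] E. Dobriban. The Benjamini–Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208, 2026.

[11] Q. Han. Entrywise dynamics and universality of general first order methods. *Ann. Statist.* 53, 2025.

[12] A. Javanmard and H. Javadi. False discovery rate control via debiased Lasso. *Electron. J. Stat.* 13, 2019.

[13] A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15, 2014.

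[14] A. Javanmard and A. Montanari. Debiasing the Lasso: optimal sample size for Gaussian designs. *Ann. Statist.* 46, 2018.

[15] M. Ledoux, I. Nourdin and G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. *Geom. Funct. Anal.* 25, 2015.

[16] G. Li and Y. Wei. A non-asymptotic distributional theory of approximate message passing for sparse and robust regression. arXiv preprint, 2024.

[17] W. Liu. Gaussian graphical model estimation with false discovery rate control. *Ann. Statist.* 41, 2013.

[18] C. Louart. A central limit theorem for regularized M-estimators. arXiv:2608.15034, 2026.

[19] L. Miolane and A. Montanari. The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. *Ann. Statist.* 49, 2021.

[20] G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206, Springer, 1986.

[21] G. Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv preprint, 2025.

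[22] C. Stein. Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9, 1981.

[23] S. van de Geer, P. Bühlmann, Y. Ritov and R. Dezeure. On asymptotically optimal confidence regions and tests for high-dimensional models. *Ann. Statist.* 42, 2014.

[24] C. Villani. *Optimal Transport: Old and New.* Springer, 2009.

[25] C.-H. Zhang and S. S. Zhang. Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* 76, 2014.

[26] X. Zhang and G. Cheng. Simultaneous inference for high-dimensional linear models. *J. Amer. Statist. Assoc.* 112, 2017.
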